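\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}

\title{The Optimal Tradeoff between Degree, Diameter,\\ Weight and Size in Euclidean Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solomon and Elkin \cite{SE} showed that any $n$ points in $\mathbb R^d$ admit a $(1+\eps)$-spanner with $O(n)$ edges, degree $O(k)$, hop-diameter $O(\log_k n+\alpha(k))$ and lightness $O(k\log_k n\cdot\log n)$, and they later removed the last factor of $\log n$ \cite{ES15}. These results determine the diameter up to a constant factor. When the diameter $h$ is prescribed, that factor moves into the exponent, and the degree is known only to be $n^{\Theta(1/h)}$. Bhore and Milenkovi\'c \cite{BM25} found the optimal lightness for a prescribed $h\le\log n$, with no constraint on the degree.

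In this paper we determine the entire tradeoff, with no loss in the diameter. For all $2\le h\le n$ and $k\ge n^{1/h}$, we construct a $(1+\eps)$-spanner with diameter at most $h$, degree $O(k)$,
\[
O\big(n\,\alpha_h(n)+n^2/k^{h-1}\big)\ \text{edges},\qquad\text{and lightness}\quad O\big(\lambda_h(n)+n^2/k^{h-1}\big).
\]
Here $\lambda_h(n)=h\,n^{2/h}$ for $h\le\log n$, and $\lambda_h(n)=\log n/\log(1+h/\log n)$ otherwise. The constants do not depend on $h$ or $k$. The construction takes $O(n\log n+n^2/k^{h-1})$ time and applies to all doubling metrics.

Matching lower bounds hold on the line. Thus any combination of degree, size and lightness that can be guaranteed on the line with diameter $h$ can be guaranteed, up to constant factors and with the same $h$, in every doubling metric.
\end{abstract}

\section{Introduction}

\subsection{Euclidean Spanners}
Let $X$ be a set of $n$ points in $\mathbb R^d$, and let $G$ be a graph on $X$ whose edges are weighted by their lengths. We call $G$ a \emph{$(1+\eps)$-spanner with diameter at most $h$} if any two points $u,v$ are joined in $G$ by a path that has at most $h$ edges and weight at most $(1+\eps)\|u-v\|$. Its \emph{size} is its number of edges, its \emph{degree} is its maximum degree, and its \emph{lightness} is $w(G)/w(MST(X))$. Throughout, $\eps$ and $d$ are fixed. The book \cite{NS07} surveys these parameters and their applications.

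Arya et al.\ \cite{ADMSS95} obtained constant degree, diameter $O(\log n)$ and lightness $O(\log^2 n)$ simultaneously. Solomon and Elkin \cite{SE} extended this result to two tradeoffs for spanners of linear size. The first has degree $O(k)$, diameter $O(\log_k n+\alpha(k))$ and lightness $O(k\log_k n\cdot\log n)$, where $\alpha$ is the inverse Ackermann function. The second has constant degree, diameter $O(k\log_k n)$ and lightness $O(\log_k n\cdot\log n)$. Elkin and Solomon \cite{ES15} removed the factor $\log n$ from the first. It can be removed from the second, without a near-linear time bound, by applying the tree spanners of \cite{SE} to the light tree covers of Chang et al.\ \cite{CCLST25}.

The resulting tradeoffs are optimal if one ignores a constant factor in the diameter. However, the degree depends exponentially on the reciprocal of the diameter. For a given budget of $h$ hops they therefore leave a polynomial gap, and for $h=o(\alpha(n))$ they give nothing. Tight bounds for a prescribed $h$ are known for one parameter at a time. The optimal size is $\Theta(n\alpha_h(n))$ \cite{ADMSS95,Sol13,LMS23}, where $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$, $\alpha_4(n)=\log^*n$, and so on. The optimal lightness for $h\le\log n$ is $\Theta(hn^{2/h})$, by a result of Bhore and Milenkovi\'c \cite{BM25}. Neither result bounds the degree.

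In this paper we determine how all four parameters interact. Define
\[
\lambda_h(n)=\begin{cases} h\,n^{2/h} & \text{if } 2\le h\le\log n,\\[2pt] \log n/\log(1+h/\log n) & \text{if } \log n<h\le n.\end{cases}
\]
For every $2\le h\le n$ and $k\ge n^{1/h}$, our construction (Theorem \ref{main}) has diameter at most $h$, and
\begin{equation}\label{trade}
\text{degree } O(k),\qquad \text{size } O\Big(n\alpha_h(n)+\frac{n^2}{k^{h-1}}\Big),\qquad \text{lightness } O\Big(\lambda_h(n)+\frac{n^2}{k^{h-1}}\Big).
\end{equation}
The hidden constants depend only on $\eps$ and $d$; we do not optimize this dependence. The running time is $O(n\log n+n^2/k^{h-1})$.

Three values of $k$ are of particular interest. At $k=n^{2/h}$, a single spanner has both the optimal size and the optimal lightness. The degree can be lowered to $O(n^{1/(h-1)})$ without affecting the size, and only the lightness grows. At $k=n^{1/h}$ the degree meets the Moore bound, which holds for arbitrary graphs of diameter $h$. For example, two hops suffice with degree $O(\sqrt n)$. Both tradeoffs of \cite{SE}, without the extra $\log n$ and in $O(n\log n)$ time, follow from the first of these three cases by a suitable choice of $h$. Table \ref{tab} compares the bounds.

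\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Diameter & Degree & Size & Lightness\\ \hline
\cite{SE} & $O(\log_k n+\alpha(k))$ & $k$ & $n$ & $k\log_k n\cdot\log n$\\
\cite{ES15} & $O(\log_k n+\alpha(k))$ & $k$ & $n$ & $k\log_k n$\\
\cite{SE} with \cite{CCLST25} & $O(k\log_k n)$ & $1$ & $n$ & $\log_k n$\\
\cite{Sol13} & $h$ & -- & $n\alpha_h(n)$ & --\\
\cite{BM25} & $h$ & -- & -- & $hn^{2/h}$\\ \hline\hline
{\bf New} & $h$ & $k$ & $n\alpha_h(n)+n^2/k^{h-1}$ & $\lambda_h(n)+n^2/k^{h-1}$\\ \hline
{\bf New} & $h$ & $n^{2/h}$ & $n\alpha_h(n)$ & $\lambda_h(n)$\\
{\bf New} & $h$ & $n^{1/(h-1)}$ & $n\alpha_h(n)$ & $n$\\
{\bf New} & $h$ & $n^{1/h}$ & $n^{1+1/h}$ & $n^{1+1/h}$\\ \hline
\end{tabular}
\caption{\label{tab}\footnotesize Earlier bounds and ours. The last three columns hold up to constant factors, and a dash means that no bound is stated. The last three rows are instances of the row above them.}
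\end{table}

\subsubsection{Lower Bounds}
The tradeoff (\ref{trade}) is tight already on the line. We show that a graph of diameter $h$ and degree $\Delta$ on $n$ evenly spaced points satisfies, with $k=4\Delta$, the following: $k\ge n^{1/h}$, its size is $\Omega(n^2/k^{h-1})$, and its lightness is $\Omega(\lambda_h(n)+n^2/k^{h-1})$. The terms involving $k$ come from counting paths. The term $\lambda_h(n)$ is due to \cite{BM25} for $h\le\log n$ and to Dinitz et al.\ \cite{DES10} for larger $h$; we include one short proof of both. The remaining term $n\alpha_h(n)$ is necessary by a theorem of Le et al.\ \cite{LMS23}.

In particular, for fixed $h$ and any $\Delta\ge Cn^{1/h}$, where $C=C(\eps,d)$, the best lightness that can be guaranteed with degree at most $\Delta$ is $\Theta(n^{2/h}+n^2/\Delta^{h-1})$. When $h$ grows with $n$, a constant factor in the degree has a large effect on $k^{h-1}$. Optimality then means that degree, size and lightness are simultaneously within constant factors of any achievable triple (Corollary \ref{univ}).

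\subsubsection{Spanners for Doubling Metrics}
A metric is \emph{doubling} if each ball is covered by a constant number of balls of half its radius. Like those of \cite{ES15,BM25}, our construction uses no other property of $\mathbb R^d$, and we present it for doubling metrics.

\subsection{Our and Previous Techniques}
The constructions of \cite{ADMSS95,SE,Sol13,BM25} cover the metric by a few trees and add shortcuts to each tree through a hierarchy of cut vertices \cite{Chaz87,AS87,BTS94}. We follow this scheme for degree $n^{2/h}$. Our trees are dumbbell trees \cite{ADMSS95}, built essentially as in \cite{BFN22,KLMS22}. A cut vertex that serves many levels accumulates a large degree. The sentinels of \cite{SE} prevent this, at the price of additional hops. We arrange instead that adjacent vertices have ranks that differ by at most one, which costs no hops. We also give a high rank to every vertex of large geometric scale. This bounds the weight scale by scale, in the spirit of \cite{CDNS95,ES15}.

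Exact shortcutting of trees cannot give the rest of the tradeoff. In a complete binary tree, a two-hop shortest path between leaves passes through an ancestor of one of them, and this forces degree $\Omega(n/\log n)$. We therefore pass to the left-to-right orders of the leaves, which are locality-sensitive orderings in the sense of \cite{CHJ20,FL22}, and route through butterfly networks. Used directly, an ordering loses an additive $\eps$ in the stretch at each hop. This is harmless for constant $h$, where the degree bound $O(n^{1/h})$ by itself follows easily, but it makes the constants depend on $h$. To avoid the loss we use a butterfly whose layers shrink geometrically toward the middle. Such a butterfly fits into sets of geometrically decreasing extent, and its degree is larger only by a constant factor. The final spanner climbs the tree hierarchy until few enough points remain, and then switches to the butterflies.

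For $h\gg\log n$ we stack light spanners on a sequence of nets, and reduce the degree by a variant of the edge redirection of Chan et al.\ \cite{CGMZ05}. In this range our contribution is the running time.

\subsection{Structure of the Paper}
Section \ref{light} constructs spanners of optimal size and weight with degree $O(n^{2/h})$. Section \ref{thin} lowers the degree and derives the entire tradeoff. Section \ref{lower} contains the lower bounds.

\subsection{Preliminaries}
Let $(X,\delta)$ be an $n$-point doubling metric, let $0<\eps<1/2$, and let $W=w(MST(X))$. Hidden constants depend only on $\eps$ and the doubling constant, except that the constant in a stretch bound $1+O(\eps)$ is absolute. Such a bound suffices, by rescaling $\eps$. We write $\log$ for $\log_2$. A distance query, an arithmetic operation, a floor and a logarithm each take unit time. Loops and repeated edges are always discarded.

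For $P\subseteq X$, let $\diam(P)$ be the largest distance in $P$. We use the standard \emph{packing property}: if $\diam(P)=O(r)$ and all distances in $P$ are at least $r$, then $|P|=O(1)$. In particular, there is a constant $\gamma$, which we take to be a power of two, such that any $P$ can be partitioned in linear time into at most $\gamma$ sets $P'$ with $\diam(P')\le\diam(P)/2$. (Cover $P$ greedily by balls of radius $r/4$, where $r$ is the largest distance from a fixed point of $P$.)

Every distance is at most $W$, and every $Y\subseteq X$ has a tour of weight at most $2W$. Hence $w(MST(Y))\le2W$. Also, if $|Y|\ge2$ and all distances in $Y$ are at least $r$, then $|Y|\le2W/r$.

Let $\alpha_0(n)=\lceil n/2\rceil$ and $\alpha_1(n)=\lceil\sqrt n\rceil$. For $h\ge2$, $\alpha_h(n)$ is the number of applications of $\alpha_{h-2}$ needed to bring $n$ down to at most $1$ (for even $h$) or at most $2$ (for odd $h$). In bounds we read $\alpha_h$ as $\max\{1,\alpha_h\}$. These functions are non-decreasing, and $\alpha_h(2n)=O(\alpha_h(n))=O(\log n)$ uniformly in $h\ge2$; see \cite{NS07}. A sequence of vertices of a tree is \emph{monotone} if it is a subsequence of the tree path between its ends. Our constructions rely on two known results.

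\begin{theorem}[\cite{Sol13}; \cite{AS87,BTS94} for $h\le3$]\label{tree}
For any $m$-vertex tree and any $h\ge2$, one can build in $O(m\alpha_h(m))$ time a graph on its vertices with $O(m\alpha_h(m))$ edges, in which any two vertices are joined by a monotone path of at most $h$ edges.
\end{theorem}

\begin{theorem}[\cite{FS20}, building on \cite{Got15}]\label{fs}
For any $n$-point doubling metric, a $(1+\eps)$-spanner with degree $O(1)$ and lightness $O(1)$ (and no bound on the diameter) can be built in $O(n\log n)$ time.
\end{theorem}

An MST of this spanner approximates $W$, so we may rescale any input metric to have $n\le W\le2n$.

Finally, we fix a hierarchy of \emph{nets} $N_i$, $i\in\mathbb Z$. For small $i$ we have $N_i=X$, and $N_{i+1}$ is a maximal subset of $N_i$ with all distances at least $2^{i+1}$. Every point of $X$ is within distance $2^{i+1}$ of $N_i$. For a constant $c\ge2$, call two points of $N_i$ \emph{close} if their distance is at most $c2^i$. One point of each close pair leaves the nets within $O(1)$ levels, so by packing there are $O(n)$ close pairs over all levels.

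The nets and the close pairs can be computed in $O(n\log n)$ time, as follows. Sort the edges of the spanner of Theorem \ref{fs}. Going up the levels, use union-find to map each point to a point of $N_i$ within distance $2^{i+1}$, and maintain the images of the spanner edges of weight at most $2c2^i$. These images are close pairs for the constant $2c+4$, so there are $O(n)$ of them over all levels. The two points of a close pair are joined by a path of images that stays within distance $O(2^i)$ of them, so a search of constant size finds the pair. The close pairs suffice for selecting $N_{i+1}$. Levels with no images are skipped.

\section{Spanners of Optimal Size and Weight}\label{light}

\subsection{The Basic Scheme}
We start with a version of the Dumbbell Theorem. The construction follows \cite{BFN22,KLMS22}; we give it in full because we need the second and third assertions in this particular form. A vertex of a rooted tree is identified with the set of leaves below it, and LCA stands for lowest common ancestor.

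\begin{lemma}\label{dumb}
One can build in $O(n\log n)$ time a family $\mathcal D$ of $O(1)$ rooted trees, each with leaf set $X$, such that:
\begin{enumerate}
\item Every inner vertex has at least two and at most $O(1)$ children.
\item Every vertex $x$ has a \emph{label} that is at least $\diam(x)$. For every $r>0$, only $O(W/r)$ vertices have label at least $r$.
\item Any two distinct points $u,v$ are \emph{served} by some tree of $\mathcal D$, in the following sense. Their LCA has exactly two children, called the \emph{heads}, and $\sum_x\diam(x)\le\eps\,\delta(u,v)$ along every downward path that starts at a head.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\lceil\log(1000/\eps)\rceil$. An \emph{$i$-pair} consists of two points of $N_i$ whose distance lies in $[2^{i+\theta-5},2^{i+\theta-2}]$. By packing, we can color the $i$-pairs greedily with $O(1)$ colors so that any two of the same color are more than $10\cdot2^i$ apart. We build one tree for each color and each residue modulo $\theta$.

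For each level $i$ with this residue we define a partition of $X$ into \emph{clusters} $K_i(p)$, $p\in N_i$, where $K_i(p)$ contains $p$ and lies within distance $3\cdot2^i$ of $p$. We start from singletons at a level so low that $2^{i+\theta}$ is below the minimum distance. The step from $i$ to $i+\theta$ is as follows.

For each point $p$ of an $i$-pair of the given color, the \emph{head} of $p$ is the union of the clusters $K_i(x)$ with $\delta(x,p)\le5\cdot2^i$. The heads are disjoint. The head of $p$ contains all points within distance $2\cdot2^i$ of $p$, and lies within distance $8\cdot2^i$ of $p$. The union of the two heads of a pair is a \emph{dumbbell}. Let $Z$ be a dumbbell, or a level-$i$ cluster that lies in no dumbbell. Then $\diam(Z)<2^{i+\theta}$, so $Z$ contains at most one point of $N_{i+\theta}$. Assign $Z$ to this point if it exists, and otherwise to a point of $N_{i+\theta}$ within distance $2^{i+\theta+1}$ of $Z\cap N_i$. Let $K_{i+\theta}(p)$ be the union of the sets assigned to $p$. It contains $p$ and lies within distance $3\cdot2^{i+\theta}$ of $p$, as required.

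The distinct clusters, heads and dumbbells form a laminar family, which is our tree. A vertex that first appears in the step from level $i$ is a union of $O(1)$ level-$i$ clusters. This gives the first assertion. We give such a vertex the label $6\cdot2^{i+\theta}$, and we give the leaves the label $0$. The step creates at most $|N_i|-1\le2W/2^i$ vertices. Summing over the levels with $6\cdot2^{i+\theta}\ge r$ gives the second assertion.

Given $u$ and $v$, choose $i$ with $2^{i+\theta-4}\le\delta(u,v)<2^{i+\theta-3}$, and choose points of $N_i$ within distance $2^{i+1}$ of $u$ and of $v$. They form an $i$-pair. In the tree of its color and residue, $u$ and $v$ lie in the two heads of its dumbbell, and these heads are the only children of the dumbbell. For each $j=i,i-\theta,\ldots$, a downward path from one of them contains at most one head of level $j$, one cluster of level $j$ and one dumbbell of level $j-\theta$. Hence along this path $\sum_x\diam(x)\le\sum_j(16+6+1)2^j\le46\cdot2^i\le\eps\,\delta(u,v)$.

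Each step involves only the close pairs of its level, for $c=2^{\theta+1}$, which gives the time bound.
\end{proof}

We use these trees in two ways. First, let the \emph{representative} $\varphi(x)$ of an inner vertex $x$ be the left-most leaf of its second child, and let every leaf represent itself. In each tree, a point represents at most two vertices. If the tree serves $u,v$ and $u=x_0,\ldots,x_t=v$ is monotone, then
\begin{equation}\label{mono}
\sum_{j<t}\delta(\varphi(x_j),\varphi(x_{j+1}))\le(1+5\eps)\,\delta(u,v).
\end{equation}
By the triangle inequality, it is enough to check this for the entire tree path. The edges below each head cost at most $\eps\delta(u,v)$ in total. Of the two edges at the LCA, one stays inside a head and costs at most $\eps\delta(u,v)$, and the other costs at most $(1+2\eps)\delta(u,v)$.

Second, each tree orders $X$ from left to right. If it serves $u,v$, then the heads split the interval $[u,v]$ of this order into two intervals $U\ni u$ and $V\ni v$, with
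\begin{equation}\label{order}
\diam(U),\ \diam(V)\le\eps\,\delta(u,v).
\end{equation}

\begin{lemma}\label{two}
A $(1+\eps)$-spanner with diameter at most $2$, size $O(n\log n)$ and lightness $O(n)$ can be built in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
In each order, join the middle point to all other points, and recurse on the two sides. Some point of $[u,v]$ is then equal or adjacent to each of $u$ and $v$, so (\ref{order}) gives stretch $1+2\eps$.

At depth $j$ of the recursion there are at most $2^j$ disjoint intervals, each with at most $n/2^j$ points. An interval with at least two points is contained in the LCA of its ends, and it crosses a border between consecutive children of that LCA. Hence a vertex is the LCA of $O(1)$ intervals of depth $j$. The $i$th largest label is $O(W/i)$, so $\sum_I\diam(I)=O((j+1)W)$ over these intervals $I$. The total weight is $\sum_j(n/2^j)\cdot O((j+1)W)=O(nW)$.
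\end{proof}

\subsection{Selecting the Cut-Vertices}
Assume that $n\le W\le2n$. Fix $T\in\mathcal D$, and let $\beta=O(1)$ bound its degree. Let $q\ge2(\beta+1)$, and let $b\ge1$ be an integer. We select nested sets $V(T)=R_0\supseteq R_1\supseteq\cdots\supseteq R_b$ of cut vertices in two passes.

Call a vertex set \emph{closed} if it contains the LCA of any two of its members. Passing to the closure at most doubles the size of a set. A closed set stays closed when we add a neighbor $x$ of a member $y$, since the LCA of $x$ and any member $z$ is either $x$ or the LCA of $y$ and $z$.

Let $L_i$ consist of the vertices with label greater than $q^i$ and their children. By Lemma \ref{dumb}, $|L_i|\le cn/q^i$ for a constant $c\ge1$. In the first pass we build closed sets $C_i\supseteq L_i$, starting from $C_0=V(T)$. Given $C_i$, scan $T$ bottom-up. Whenever the remaining part of the subtree of the current vertex contains at least $8q$ members of $C_i$, mark this vertex and cut that part off. A marked vertex belongs to $C_i$: otherwise the subtrees of two of its children would meet $C_i$, contrary to closedness. Let $C_{i+1}$ be the closure of the set formed by the marked vertices and $L_{i+1}$. Then $C_{i+1}\subseteq C_i$, and every component of $T\setminus C_{i+1}$ contains fewer than $8q$ members of $C_i$. Also, $|C_{i+1}|\le|C_i|/(4q)+2cn/q^{i+1}$, and so by induction $|C_i|\le4cn/q^i$.

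In the second pass we set $R_b=C_b$, and let $R_i$ consist of $C_i$, $R_{i+1}$ and all neighbors of $R_{i+1}$. The \emph{rank} of a vertex is the largest $i$ for which it belongs to $R_i$. For $0\le i<b$, an \emph{$i$-piece} is a component of $T\setminus R_{i+1}$. Its \emph{boundary} is the set of its neighbors in $R_{i+1}$.

\begin{lemma}\label{rank}
\begin{enumerate}
\item $|R_i|=O(n/q^i)$ for all $0\le i\le b$.
\item An $i$-piece has at most two boundary vertices, and their rank is exactly $i+1$.
\item An $i$-piece contains $O(q)$ vertices of rank $i$.
\item Any two vertices of an $i$-piece or its boundary have representatives within distance $q^{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|R_i|\le|C_i|+(\beta+1)|R_{i+1}|$, so downward induction gives $|R_i|\le8cn/q^i$.

Again by downward induction, every vertex of $R_i$ is connected to $C_i$ inside $R_i$. Thus $R_i$ arises from $C_i$ by adding neighbors one at a time, and it is closed. A boundary vertex of an $i$-piece $K$ is either the parent of the top vertex of $K$, or a child of a vertex of $K$. Two of the latter kind would have their LCA in $K$, which is impossible as $R_{i+1}$ is closed. The ranks of adjacent vertices differ by at most one, so boundary vertices have rank $i+1$.

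The piece $K$ lies in a component of $T\setminus C_{i+1}$. Each of its rank-$i$ vertices is in $C_i$ or is adjacent to the boundary, so there are at most $8q+2$ of them.

Finally, the top vertex of $K$ is not in $L_{i+1}$. Hence its parent (or the vertex itself, if it is the root) has label at most $q^{i+1}$. That vertex contains all the representatives in question.
\end{proof}

\subsection{Spanners with Low Diameter}
Let $k\ge1$, and let $a\ge1$ and $h\ge2a+1$ be integers. We apply Lemma \ref{rank} to each $T\in\mathcal D$, with $q=\max\{\sqrt k,\,2(\beta+1)\}$ and $b=2a$, and add three types of edges.
\begin{enumerate}
\item Each vertex of rank $i<b$ is joined to the boundary of its $i$-piece and, if $i+1<b$, to the boundary of its $(i+1)$-piece.
\item For $1\le i<b$, any two rank-$i$ vertices of the same $i$-piece are joined.
\item Each $0$-piece receives the graph of Theorem \ref{tree}, with parameter $h$.
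\end{enumerate}
Replace each vertex by its representative, and let $G$ be the union of the resulting graphs over $\mathcal D$. Let $Y$ be the set of representatives of rank-$b$ vertices. Then $|Y|=O(n/q^{2a})=O(n/k^a)$.

We first count edges. There are $O(n)$ of the first type, $\sum_{i\ge1}O(n/q^i)\cdot O(q)=O(n)$ of the second, and $O(n\alpha_h(n))$ of the third.

Next we bound the degree. A vertex has $O(q)$ edges of the second and third types, and it creates at most four of the first type. A vertex of rank $j+1$ lies only on the boundaries of $j$-pieces, and of at most $\beta$ of them. From such a piece it receives edges from the vertices of ranks $j$ and $j-1$. There are $O(q)$ of rank $j$. Every $(j-1)$-piece inside the $j$-piece is adjacent to one of these, so there are $O(q^2)$ of rank $j-1$. Thus $G$ has degree $O(q^2)=O(k)$.

As for the weight, a vertex of rank $i<b$ accounts for at most four edges of weight at most $q^{i+2}$, and for $O(q)$ edges of weight at most $q^{i+1}$. Each rank therefore contributes $O(q^2n)$, and $w(G)=O(ak)\cdot W$.

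We turn to the diameter. Consider the path from $u$ to $v$ in a tree that serves them, and let $m$ be the largest rank on it. For $j\le m$, let $u_j$ be the first vertex of rank at least $j$ on the path, and let $v_j$ be the last. We claim that $u_j$ is equal or adjacent to $u_{j'}$ whenever $j'\in\{j+1,j+2\}$ and $j'\le m$. Indeed, let $i\ge j$ be the rank of $u_j$. If $i\ge j'$, then $u_j=u_{j'}$. Otherwise $j'-1\in\{i,i+1\}$, and $u_{j'}$ is on the boundary of the $(j'-1)$-piece of $u_j$. It follows that $u=u_0$ reaches $u_m$ by a monotone path of at most $\lceil m/2\rceil\le a$ edges. In the same way $v$ reaches $v_m$. There are three cases.

\emph{Case 1: $m=0$.} The edges of the third type give a monotone path of at most $h$ edges.

\emph{Case 2: $0<m<b$.} The vertices $u_m$ and $v_m$ have rank $m$ and lie in one $m$-piece, so they are equal or adjacent. We get a monotone path of at most $2a+1\le h$ edges.

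\emph{Case 3: $m=b$.} The representatives of $u_m$ and $v_m$ belong to $Y$. A path between them with stretch $1+\eps$ and at most $h-2a$ edges completes a path of at most $h$ edges from $u$ to $v$.

In all cases the stretch is $1+O(\eps)$, by (\ref{mono}). Each set $C_i$ or $R_i$ is computed in linear time, and only $O(\log n)$ of them are non-empty. We have proved the following reduction.

\begin{proposition}\label{reduce}
For $k\ge1$, $a\ge1$ and $h\ge2a+1$, one can build in $O(n\log n)$ time a set $Y\subseteq X$ of $O(n/k^a)$ points and a graph $G$ with degree $O(k)$, size $O(n\alpha_h(n))$ and lightness $O(ak)$, with the following property. The union of $G$ and any $(1+\eps)$-spanner for $Y$ with diameter at most $h-2a$ is a $(1+O(\eps))$-spanner for $X$ with diameter at most $h$.
\end{proposition}

For $h\ge3$, take $k=n^{2/h}$ and $a=\lfloor(h-1)/2\rfloor$. If $h$ is odd, then $|Y|=O(n^{1/h})$. We use the complete graph on $Y$, which has $O(n^{2/h})$ edges, each of weight at most $W$. If $h$ is even, then $|Y|=O(n^{2/h})=O(\sqrt n)$. We apply Lemma \ref{two} to $Y$, which adds degree $O(n^{2/h})$, size $O(n)$ and weight $O(n^{2/h})\cdot W$. The case $h=2$ is Lemma \ref{two} itself.

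\begin{theorem}\label{low}
For any $n$-point doubling metric and any $h\ge2$, a $(1+\eps)$-spanner with diameter at most $h$, degree $O(n^{2/h})$, size $O(n\alpha_h(n))$ and lightness $O(hn^{2/h})$ can be built in $O(n\log n)$ time.
\end{theorem}

\noindent{\bf Remark:} This spanner always has lightness $O(n)$. For $2\le h\le n$ this follows from the convexity of $hn^{2/h}$ in $h$. For $h>n$ the degree is constant, so there are $O(n)$ edges.

\subsection{Spanners with High Diameter}
We now treat the range $h>\log n$. Assume that $n\le W\le2n$, and let $t$ be a power of two with $10/\eps\le t\le n$. For $0\le i\le\log_t(2n)$ put $Z_i=N_{i\log t}$. Distances in $Z_i$ are at least $t^i$, and every point is within distance $2t^i$ of $Z_i$. Let $G_i$ be the spanner of Theorem \ref{fs} for $Z_i$, without its edges of weight greater than $t^{i+2}$. Let $G_*$ be the spanner of Theorem \ref{low} for $X$ with diameter $\lceil\log n\rceil$, without its edges of weight greater than $4/\eps$. Then $G_*$ has constant degree and weight $O(n)$.

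A point may have edges in many of the graphs $G_i$, so we move these edges to nearby points. Let $i_1<i_2<\cdots$ be the levels $i$ at which a point $p$ has an edge in $G_i$. For $r\le3$ put $\sigma_{i_r}(p)=p$. For $r>3$ let $\sigma_{i_r}(p)$ be any neighbor of $p$ in $G_{i_{r-3}}$. Thus $\delta(p,\sigma_i(p))\le t^{i-1}\le\eps t^i$. Our spanner consists of $G_*$, an edge $(\sigma_i(p),\sigma_i(p'))$ for each edge $(p,p')$ of each $G_i$, and the \emph{links} $(\sigma_{i_{r-1}}(p),\sigma_{i_r}(p))$. We say that such a link has level $i_r$. Its weight is at most $2\eps t^{i_r}$.

To bound the degree, suppose that $x$ is chosen as a neighbor of $p$ in $G_i$. Then $p\in Z_{i+3}$ and $\delta(x,p)<t^{i+3}$, so $x\in Z_i\setminus Z_{i+3}$. For a given $x$, this leaves three values of $i$ and $O(1)$ points $p$ for each. Hence $x$ equals $\sigma_j(p)$ for $O(1)$ pairs $(p,j)$, and each pair gives it $O(1)$ edges.

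Moving an edge multiplies its weight by at most $1+2\eps$. A level-$i$ link of $p$ is lighter than any edge of $p$ in $G_i$. As $w(G_i)=O(W)$ for each $i$, the lightness is $O(\log_t n)$.

Next, consider points $u,v$ at distance $D$. If $D\le2/\eps$, then $G_*$ provides a suitable path. Otherwise let $t^j\le\eps D<t^{j+1}$, and for $0\le i\le j$ choose $u_i,v_i\in Z_i$ within distance $2t^i$ of $u$ and $v$, respectively. Follow the route
\[
u,\ u_0,\ u_1,\ \ldots,\ u_j,\ v_j,\ \ldots,\ v_1,\ v_0,\ v.
\]
We use $G_*$ for the first and last legs, $G_i$ for the legs between indices $i$ and $i+1$, and $G_j$ for the middle leg. A spanner path between $u_i$ and $u_{i+1}$, or between $v_i$ and $v_{i+1}$, weighs at most $8t^{i+1}\le t^{i+2}$. The middle one weighs at most $(1+\eps)(1+4\eps)D\le t^{j+2}$. So these paths use no deleted edges, and each has at most $t^2$ edges. The route has total weight $(1+O(\eps))D$.

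Now move the edges of the route as above. Where two successive non-empty legs meet at a point $p$, reconnect them by the links of $p$ between their levels. At $u_0$ and $v_0$ do the same, starting from $\sigma_{i_1}(p)=p$. The levels of the legs first rise and then fall, so at most two links of each level are used. The stretch remains $1+O(\eps)$, and the path has at most $ct^2\log n$ edges, for a constant $c$.

Since $\sum_i|Z_i|=O(n)$, the running time is $O(n\log n)$. If $h/\log n$ exceeds a sufficiently large constant, let $t$ be the largest power of two with $ct^2\log n\le h$. Then $\log_t n=O(\lambda_h(n))$. For the remaining values of $h>\log n$, Theorem \ref{low} gives constant degree and lightness $O(\log n)=O(\lambda_h(n))$.

\begin{theorem}\label{high}
For any $n$-point doubling metric and any $\log n<h\le n$, a $(1+\eps)$-spanner with diameter at most $h$, degree $O(1)$ and lightness $O(\lambda_h(n))$ can be built in $O(n\log n)$ time.
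\end{theorem}

\section{Spanners of Smaller Degree}\label{thin}
In this section we lower the degree from $n^{2/h}$ to any $k\ge n^{1/h}$. We write $M=n^2/k^{h-1}$.

\subsection{Shrinking Butterflies}
Let $\eta=2\gamma$, where $\gamma$ is the constant from the preliminaries.

\begin{lemma}\label{funnel}
Let $H$ be a power of two, and let $P$ be a set of $2H$ points. One can find in linear time disjoint sets $P_e\subseteq P$, for all integers $e\ge0$ with $\eta^e\le H$, such that $|P_e|=H/\eta^e$ and $\diam(P_e\cup P_{e+1}\cup\cdots)\le2^{-e}\diam(P)$.
\end{lemma}

\begin{proof}
Let $P_0$ be any $H$ points of $P$. If $H\ge\eta$, the other $H$ points include a set $P'$ of $H/\gamma=2H/\eta$ points with $\diam(P')\le\diam(P)/2$. Recurse on $P'$.
\end{proof}

\begin{lemma}\label{fly}
Let $f\ge2$ be an integer, and let $k\ge\eta$ and $m$ be powers of two with $k^{f-1}\le m\le k^f$. Put $H=m^2/k^f$. Suppose we are given at most $m$ points, called \emph{terminals}, and a \emph{pool} $P$ of $2H$ points, which may include terminals. Then one can build in $O(kH)$ time a graph with $O(kH)$ edges such that:
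\begin{enumerate}
\item A point receives $O(m/k^{f-1})$ edges as a terminal, and $O(k)$ edges as a member of $P$.
\item Any two terminals $u,v$ are joined by a walk $u,z_1,\ldots,z_{f-1},v$, where all $z_j$ lie in $P$ and $\sum_{j=1}^{f-2}\delta(z_j,z_{j+1})\le4\diam(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\log m$ and $\kappa=\log k$. Put $e_0=e_f=0$, and $e_j=\min\{j,f-j\}-1$ for $0<j<f$. Define
\[
x_j=\max\{0,\ \mu-j\kappa-e_j\log\eta\},\qquad 0\le j\le f.
\]
Then $x_0=\mu$ and $x_f=0$. Since $|e_j-e_{j+1}|\le1$ and $\eta\le k$, we have $0\le x_j-x_{j+1}\le\log(\eta k)$.

Form a graph with layers $0,\ldots,f$. Layer $j$ consists of all pairs of binary strings of lengths $x_j$ and $x_{f-j}$. A pair $(y,z)$ of layer $j$ is joined to a pair $(y',z')$ of layer $j+1$ if $y'$ is a prefix of $y$ and $z$ is a prefix of $z'$. Vertices of layers $0$ and $f$ have degree $2^{x_{f-1}}=m/k^{f-1}$. All other vertices have degree at most $2\eta k$. Name the terminals by distinct strings of length $\mu$, identify each with its vertices in layers $0$ and $f$, and delete the unused vertices of these two layers. Taking prefixes of the names of $u$ and $v$ gives a path from $u$ to $v$ with one vertex in each layer.

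For $1\le j\le f/2$ we have $\mu-j\kappa-e_j\log\eta\ge(f-1-j)\kappa-(j-1)\kappa\ge0$. Also, $x_{f-j}\le\mu-(f-j)\kappa$. Hence
\[
x_j+x_{f-j}\le2\mu-f\kappa-e_j\log\eta,
\]
so layers $j$ and $f-j$ have at most $H/\eta^{e_j}$ vertices each. In particular $\eta^{e_j}\le H$, and we can map each of these layers injectively into the set $P_{e_j}$ of Lemma \ref{funnel}. A point of $P$ receives at most two vertices of inner layers, and every edge meets an inner layer. This gives the bounds on the degrees and on the size.

For $1\le j\le f-2$, an edge between layers $j$ and $j+1$ has weight at most $2^{-e}\diam(P)$, where $e=\min\{e_j,e_{j+1}\}$. Each value of $e$ occurs for at most two indices $j$. This gives the second assertion.
\end{proof}

For $f=1$, the complete graph on the terminals satisfies the same bounds, as $kH=m^2$, and it needs no pool.

\subsection{Spanners with a Prescribed Degree}
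Let $h\ge2$ and $k\ge n^{1/h}$. Increasing $k$ by a constant factor only decreases $M$. We may therefore assume that $k$ is a power of two, $k\ge\eta$, and $k^h\ge2^{10}n$. Put $B=k^{\lfloor h/2\rfloor}$.

We carry out the following construction for the order of each tree in $\mathcal D$. Number the points $0,\ldots,n-1$ in this order. A \emph{dyadic interval} is a set of positions $[js,(j+1)s)\subseteq[0,n)$, where $s$ is a power of two and $j$ is an integer. Any $2s$ consecutive points contain a dyadic interval of size $s$. The dyadic intervals of size $B$ are called \emph{blocks}. We add three types of edges.

\emph{Window edges.} A \emph{window} consists of $8B$ consecutive positions that start at a multiple of $4B$, truncated at the end of the order. We build the spanner of Theorem \ref{low}, with diameter $h$, on each window.

\emph{Block edges.} Apply Lemma \ref{funnel} to each block $J$, with $H=B/2$. For $1\le a\le\lfloor h/2\rfloor$, choose a set $J_a\subseteq P_{a-1}$ of $B/k^a$ points. This is possible since $1\le B/k^a\le H/\eta^{a-1}$. For $a<\lfloor h/2\rfloor$, join each point of $J_a$ to one point of $J_{a+1}$, so that each of the latter receives $k$ edges. At most $9B$ points lie within $4B$ positions of $J$. Join each of them to one point of $J_1$, so that each of the latter receives at most $9k$ edges. Any such point reaches $J_a$ by a walk of $a$ edges. After its first edge this walk stays in $J$, and its weight there is at most $2\diam(J)$.

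\emph{Butterfly edges.} Let $I$ be a dyadic interval of size $s\ge B$. Define the integer $a=a(s)$ by
\begin{equation}\label{level}
k^{h-a-1}<16s\le k^{h-a}.
\end{equation}
Since $16s\le k^h$, we have $a\ge0$. Since $16s>B$, we have $h-a>\lfloor h/2\rfloor$, and so $f=h-2a\ge1$. Let $I^+$ be the set of points within $7s$ positions of $I$. If $a=0$, the terminals of $I$ are all points of $I^+$. Otherwise they are the points of the sets $J_a$, over all blocks $J\subseteq I^+$. There are at most $m=16s/k^a$ terminals, and $k^{f-1}<m\le k^f$ by (\ref{level}). We connect them by Lemma \ref{fly}, or by the complete graph if $f=1$. Here $H=m^2/k^f=2^8s^2/k^h$.

The pool of $I$ is chosen inside $I$, so that all pools are disjoint. We choose them greedily, by increasing $s$. This succeeds because the dyadic intervals contained in $I$, including $I$ itself, demand at most
\[
\sum_{s'\le s}\frac{s}{s'}\cdot\frac{2^9s'^2}{k^h}\ \le\ \frac{2^{10}s^2}{k^h}\ \le\ s
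\]
points in total, where $s'$ ranges over powers of two.

We first bound the size and the weight. Each point lies in at most two windows, so there are $O(n\alpha_h(n))$ window edges. By the remark after Theorem \ref{low}, their weight is $O(n)\cdot W$. There are $O(n)$ block edges. The number of butterfly edges is
\[
\sum_{s\le n}\frac ns\cdot O\Big(\frac{s^2}{k^{h-1}}\Big)=O(M).
\]
Every edge weighs at most $W$, so the lightness is $O(n+M)$.

Next we bound the degree. The window edges contribute $O((8B)^{2/h})=O(k)$. The block edges contribute $O(k)$, since the sets $J_a$ are disjoint and each point is within $4B$ positions of $O(1)$ blocks. A point belongs to at most one pool, which contributes $O(k)$. It is a terminal of $O(1)$ intervals of each size $s$, and each of these gives it $O(16s/k^{h-a-1})$ edges. For a fixed $a$, (\ref{level}) shows that the numbers $16s/k^{h-a-1}$ are distinct powers of two bounded by $k$, so their sum is at most $2k$. Finally, a point is a terminal only for $a=0$ and for at most one other value of $a$. Thus the degree is $O(k)$.

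We turn to the diameter and the stretch. Consider $u,v$ in the order of a tree that serves them, and let $D$ be the number of points in $[u,v]$. If $D<4B$, then some window contains both points, and we are done. Otherwise let $s\ge B$ be the power of two with $4s\le D<8s$. Let $U,V$ be as in (\ref{order}). By symmetry assume that $|U|\ge D/2$, and read the order from $u$ toward $v$.

Choose a dyadic interval $I\subseteq U$ of size $s$, and note that $[u,v]\subseteq I^+$. Choose a block $J$ among the first $2B$ points of $U$. Choose a block $J'$ among the last $2B$ points of $V$ if $|V|\ge2B$, and among the last $2B$ points of $U$ otherwise. Then $u$ is within $4B$ positions of $J$, and $v$ is within $4B$ positions of $J'$.

Let $a=a(s)$. If $a=0$, then $u$ and $v$ are terminals of $I$. Otherwise they reach terminals of $I$, in $J_a$ and $J'_a$ respectively, by $a$ block edges each. The butterfly of $I$ joins the two terminals by $h-2a$ edges. We obtain a walk of $h$ edges that passes in turn through
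\[
\{u\},\quad J,\quad I,\quad J',\quad\{v\},
\]
where $J$ and $J'$ are omitted if $a=0$, and $I$ is omitted if $f=1$. Each of these sets lies in $U$ or in $V$, and those in $U$ come first. The three parts of the walk inside $J$, $I$ and $J'$ weigh at most $(2+4+2)\eps\delta(u,v)$ together. At most four edges lead from one part to the next. Exactly one of them goes from $U$ to $V$, and it weighs at most $(1+2\eps)\delta(u,v)$. Each of the others weighs at most $\eps\delta(u,v)$. Hence the stretch is at most $1+13\eps$.

The windows take $O(n\log n)$ time in total, and so does the selection of terminals and pools. The remaining work is linear in the number of edges.

\begin{proposition}\label{core}
For $h\ge2$ and $k\ge n^{1/h}$, a $(1+\eps)$-spanner with diameter at most $h$, degree $O(k)$, size $O(n\alpha_h(n)+M)$ and lightness $O(n+M)$ can be built in $O(n\log n+M)$ time.
\end{proposition}

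\subsection{The Entire Tradeoff}
It remains to replace the term $n$ in the lightness by $\lambda_h(n)$. Theorem \ref{high} covers $h>\log n$, and Theorem \ref{low} covers $h\le\log n$ with $k\ge n^{2/h}$. So assume that $h\le\log n$ and $n^{1/h}\le k\le n^{2/h}$.

Let $a\ge0$ be the least integer with $k^{h-1-a}\le n$, or equivalently $n/k^a\le M$. If $a=0$, then $n\le M$ and Proposition \ref{core} suffices. Suppose that $a\ge1$. Since $k^{\lfloor h/2\rfloor}\le n$, we have $a\le\lfloor(h-1)/2\rfloor$, and so $g=h-2a\ge1$. The minimality of $a$ gives $n<k^{h-a}$, that is, $n/k^a<k^g$.

Apply Proposition \ref{reduce}. The graph $G$ has lightness $O(ak)=O(hn^{2/h})$, and the set $Y$ satisfies
\[
|Y|=O(k^g),\qquad |Y|=O(M),\qquad \frac{|Y|^2}{k^{g-1}}=O\Big(\frac{n^2}{k^{2a+g-1}}\Big)=O(M).
\]
If $g=1$, add the complete graph on $Y$. Otherwise add the spanner of Proposition \ref{core} for $Y$, with diameter $g$ and degree parameter $\max\{k,|Y|^{1/g}\}=O(k)$. In both cases the added graph has degree $O(k)$ and weight $O(M)\cdot W$. By the degree bound it has $O(k|Y|)=O(n)$ edges. This proves our main result.

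\begin{theorem}\label{main}
Let $X$ be a set of $n$ points in $\mathbb R^d$, or in any doubling metric, and let $\eps>0$. For every integer $2\le h\le n$ and every $k\ge n^{1/h}$, there is a $(1+\eps)$-spanner for $X$ with diameter at most $h$, degree $O(k)$, size $O(n\alpha_h(n)+n^2/k^{h-1})$ and lightness $O(\lambda_h(n)+n^2/k^{h-1})$. It can be built in $O(n\log n+n^2/k^{h-1})$ time. The constants depend only on $\eps$ and the dimension.
\end{theorem}

\section{Lower Bounds}\label{lower}
Let $2\le h\le n$, and let $G$ be a graph on the points $1,\ldots,n$ of the line in which any two points are joined by a path of at most $h$ edges. We assume nothing about the stretch. Let $\Delta$ be the degree of $G$, and put $k=4\Delta$.

We start with the bounds that involve $k$. As $n\le(\Delta+1)^h$, we have $k\ge n^{1/h}$. An edge lies on at most $\sum_{j=1}^hj\Delta^{j-1}\le h^2\Delta^{h-1}\le k^{h-1}$ paths of at most $h$ edges. Fixing one such path for each pair of points, we get
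\[
k^{h-1}|E(G)|\ge\binom n2\qquad\text{and}\qquad k^{h-1}w(G)\ge\sum_{u<v}(v-u)=\frac{n^3-n}6.
\]
Since $W=n-1$, both the size and the lightness are $\Omega(n^2/k^{h-1})$.

Next we show that the lightness is $\Omega(\lambda_h(n))$, which recovers the bounds of \cite{DES10,BM25}. Given an integer $p\ge1$ and a real $r\ge1$, call a point $u$ \emph{fast} if it reaches some point $y$ with $1+|y-u|\ge r$ by a path of at most $p$ edges. Otherwise call it \emph{slow}.

\begin{lemma}\label{gain}
If at least $n/2$ points are fast, then for every $\tau>1$,
\[
w(G)\ge\frac n8\cdot\frac{\ln r-p\ln\tau}{\ln(\tau/(\tau-1))}.
\]
\end{lemma}

\begin{proof}
For a point $u$ and an oriented edge $e=(x,y)$, put
\[
g_u(e)=\frac{1+|y-u|}{1+|x-u|}\le1+\frac{w(e)}{1+|x-u|}.
\]
For $t>1$, at most $2w(e)/(t-1)$ points $u$ have $g_u(e)\ge t$. Writing $\ln^+=\max\{0,\ln\}$, we obtain
\[
\sum_u\ln^+\frac{g_u(e)}\tau\ \le\ \int_\tau^\infty\frac{2w(e)}{t-1}\,\frac{dt}t\ =\ 2w(e)\ln\frac\tau{\tau-1}.
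\]
The sum over all points and all oriented edges is thus at most $4w(G)\ln(\tau/(\tau-1))$. On the other hand, a fast point $u$ starts a simple path of at most $p$ edges along which the product of the values $g_u(e)$ is at least $r$. So each fast point contributes at least $\ln r-p\ln\tau$ to this sum.
\end{proof}

\emph{Case 1: $h\ge\frac15\log n$.} Take $p=h$, $r=\sqrt n$ and $\tau=n^{1/(4h)}$. All points are fast, and $\tau/(\tau-1)\le1+4h/\ln n$. By Lemma \ref{gain}, the lightness is $\Omega(\ln n/\ln(1+4h/\ln n))$, which is $\Omega(\lambda_h(n))$ in this range.

\emph{Case 2: $h<\frac15\log n$.} Let $z=n^{2/h}>2^{10}$. Take $p=\lfloor h/2\rfloor$ and $r=(z/64)^p\le n/64$. If at least half of the points are fast, apply Lemma \ref{gain} with $\tau=z/128$. Then $\ln r-p\ln\tau=p\ln2$ and $\ln(\tau/(\tau-1))\le2/\tau$, so the lightness is $\Omega(hz)$.

Otherwise there are at least $n^2/16$ ordered pairs $(u,v)$ of slow points with $|u-v|\ge n/8$. A path of at most $2p$ edges between such points would imply $|u-v|<2r\le n/32$. Hence $h=2p+1$, and the pair is joined by a path of exactly $2p+1$ edges. Its middle edge $(x,y)$ satisfies $1+|x-u|<r$ and $1+|y-v|<r$, so it weighs at least $n/16$. An oriented edge is the middle edge for at most $(2r)^2$ pairs. The lightness is therefore $\Omega(n^2/r^2)$, and $n^2/r^2=64^{2p}z\ge hz$.

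\begin{theorem}\label{lb}
Let $2\le h\le n$. If a graph on $n$ evenly spaced points of the line has diameter at most $h$ and degree $\Delta$, then $k=4\Delta$ satisfies $k\ge n^{1/h}$, the size is $\Omega(n^2/k^{h-1})$, and the lightness is $\Omega(\lambda_h(n)+n^2/k^{h-1})$.
\end{theorem}

Le et al.\ \cite{LMS23} proved that for fixed $\eps>0$ and every $h\ge2$, there are $n$-point sets on the line for which every $(1+\eps)$-spanner with diameter at most $h$ has $\Omega(n\alpha_h(n))$ edges, with a constant independent of $h$. Combining this bound with Theorem \ref{lb}, and applying Theorem \ref{main} with $k=4\Delta$, we conclude that the line is the worst case for all parameters at once.

\begin{corollary}\label{univ}
Let $2\le h\le n$. Suppose that every $n$-point set on the line has a $(1+\eps)$-spanner with diameter at most $h$, degree at most $\Delta$, size at most $m$ and lightness at most $\Psi$. Then every $n$-point doubling metric has a $(1+\eps)$-spanner with diameter at most $h$, degree $O(\Delta)$, size $O(m)$ and lightness $O(\Psi)$, and it can be built in $O(n\log n+m)$ time.
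\end{corollary}

\end{document}
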